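\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{Def}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\PATE}{\mathrm{PATE}}

\title{What Multiple Treatments Identify under Unobserved Confounding:\\ An Exact Answer for Outcomes with Limited Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latent variable model for several simultaneous treatments does not by itself identify their causal effects. We determine exactly what it leaves undetermined when the outcome regression has interactions of order at most $d$ and is otherwise arbitrary. Every treatment may be active, and the confounder may modify every effect. Suppose the treatments form at least $2d+1$ conditionally independent groups, each informative about the confounder. Then two outcome regressions imply the same observed regression if and only if they differ by the Stein divergence of a generalized vector field of interaction order at most $d-1$. The integral equation linking causal and observed quantities thus reduces to a differential equation in the confounder. This fails with $2d$ groups. It follows that all effects are identified when the confounder is categorical, or when the outcome is bounded and the treatment scores are unbounded. A continuous $m$-dimensional confounder can be removed by a negative control with finitely many levels, and the least possible number is $\binom{m+d}{d}$. For additive outcomes we find the optimal sensitivity bound in terms of explained variance, which contains the linear Gaussian bound of Zheng, D'Amour and Franks as a special case.
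\end{abstract}

\section{Introduction}

When many treatments are assigned together, their dependence carries information about the confounders they share. Wang and Blei (2019) proposed to recover these confounders with a factor model and then adjust for them. D'Amour (2019) and Ogburn et al.\ (2019) showed that this cannot work in general. If the outcome model is unrestricted, even a perfectly known factor model is compatible with many causal effects.

Later positive results each add a substantial assumption. Miao et al.\ (2023) require either an auxiliary variable that is complete for the confounder, or that at least half of the confounded treatments have no effect. Other work relies on a parametrized outcome model (Imai and Jiang, 2019; Kong et al., 2022; Saha et al., 2026), on sparse effects (Tang et al., 2023), or on a growing number of treatments (\'Cevid et al., 2020; Scheidegger et al., 2023; Adams and Hansen, 2024).

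Zheng, D'Amour and Franks (2021) asked instead how much a latent variable model tells us when it falls short of identification. Under a Gaussian copula they reduced the ambiguity to a sensitivity vector and bounded the resulting bias. They named non-Gaussian factor models and discrete confounders as directions for future work.

We answer their question exactly for a large nonparametric class. The only restriction on the outcome regression is that no interaction involves more than $d$ groups of treatments, where $d$ can be any number less than half the number of groups. Our main result, Theorem \ref{thm:main}, says that integration by parts in the confounder is then the \emph{only} source of ambiguity. In particular the ambiguity is local: it cannot trade off the outcome at one value of the confounder against the outcome at a distant value, except through the values in between.

Locality turns identification into a question about derivatives. It shows that discrete and continuous confounders behave in opposite ways. It also replaces the completeness condition usually imposed on negative controls by the rank of a finite matrix. For example, one binary negative control identifies arbitrary additive, heterogeneous effects of three treatments under a continuous scalar confounder.

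Section \ref{sec:prelim} gives the assumptions, and Section \ref{sec:linear} explains the ideas in the linear factor model. Section \ref{sec:general} states the general characterization. Section \ref{sec:point} derives point identification results from it, and Section \ref{sec:sens} derives sensitivity bounds. The longer proofs are in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

Let $Y$ be a scalar outcome with finite variance, and let $U\in\R^m$ be an unobserved confounder with distribution $\pi$. The treatments are divided into $L$ groups, $T=(T_1,\dots,T_L)$. Each $T_j$ is a random vector and may be a single treatment. We suppress observed covariates and write $g(t,u)=E[Y\mid T=t,U=u]$.

\begin{asm}[Latent ignorability]\label{a1}
We have $Y=Y(T)$, the potential outcomes $\{Y(t)\}$ are independent of $T$ given $U$, and the laws of $T$ given $U=u$ are mutually absolutely continuous.
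\end{asm}

Then $E[Y\mid do(t)]=\int g(t,u)\,\pi(du)$ for almost every $t$, provided the integral converges. So $g$ determines every contrast $\PATE_{t,t'}=E[Y\mid do(t)]-E[Y\mid do(t')]$, up to null sets of $(t,t')$.

\begin{asm}[Latent variable model]\label{a2}
The groups are independent given $U$, $Ee^{\epsilon|U|}<\infty$ for some $\epsilon>0$, and the law of $(T,U)$ is known.
\end{asm}

Relabeling $U$ does not change causal effects, so it is enough to identify the law of $(T,U)$ up to relabeling. Zheng et al.\ (2021) and Miao et al.\ (2023) make the same kind of assumption. Sufficient conditions are given by Anderson and Rubin (1956), Allman et al.\ (2009) and Miao et al.\ (2023). Dependence within a group is unrestricted.

Next we say what it means for a group to be informative. Let $\cS$ be the algebra of smooth functions on $\R^m$ which, with all their derivatives, grow at most polynomially. A \emph{probe} for group $j$ is a pair $(\varphi,a)$ such that $a\in\cS$, $E[\varphi(T_j)\mid U]=a(U)$, and $E[\varphi(T_j)^2\mid U]$ is bounded by a polynomial in $U$. We denote the pair by $\varphi$ and write $a=K\varphi$. The function $a$ is part of the data because $\varphi$ determines it only on the support of $\pi$.

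\begin{asm}[Informative groups]\label{a3}
For each $j$ there is a vector space $V_j$ of probes, containing the constant probe $1=(1,1)$, such that
(a) every polynomial in $u$ equals $K\varphi$ for some $\varphi\in V_j$, and
(b) the functions occurring in $V_j$ include a family of bounded functions that is closed under products and generates $\sigma(T_j)$.
\end{asm}

Part (a) says that each group can estimate the powers of $U$ without bias. Part (b) is a smoothness condition. Both hold in the following models.
\begin{itemize}
\item \emph{Linear factor models.} Here $T_j=B_jU+\varepsilon_j$, where $B_j$ has rank $m$ and $\varepsilon_j$ is independent of $U$ with finite moments. Use polynomials for (a) and trigonometric polynomials for (b).
\item \emph{Poisson factor models.} The coordinates of $T_j$ are conditionally independent Poisson variables with means $c_j+B_jU$, where $B_j$ has rank $m$. Use falling factorials for (a) and indicators of points for (b).
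\item \emph{Latent class models.} Here $U$ takes finitely many values and the laws of $T_j$ in the different classes are linearly independent. The treatments may be binary.
\end{itemize}
A group remains informative if we add conditionally independent treatments with logistic likelihoods. Assumptions \ref{a1}--\ref{a3} are in force throughout.

Some results use one more notion. The model \emph{has scores} if there are functions $s_j(t_j,u)\in\R^m$, with $E[|s_j|^2\mid U]$ polynomially bounded, such that
\begin{equation}\label{eq:score}
\nabla K\varphi(U)=E[\varphi(T_j)\,s_j(T_j,U)\mid U]\qquad\text{for all }\varphi\in V_j .
\end{equation}
For a regular likelihood, $s_j=\nabla_u\log f_j(t_j\mid u)$. We write $s=\sum_js_j$.

\subsection{Interaction Order and Observational Equivalence}

Let $\cA_d$ be the space of sums $\sum_{|S|\le d}g_S(T_S,U)$ of square integrable functions, where $S$ ranges over sets of groups. Its elements have \emph{order at most $d$}. We always use the decomposition of Hoeffding (1948) conditionally on $U$, so that $g_S$ has mean zero in each $T_j$, $j\in S$. The components are then unique and orthogonal, and $\cA_d$ is closed in $L^2$.

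Our outcome model is $g\in\cA_d$. For $d=1$ it contains all additive models with arbitrary effect modification by $U$. It also holds if each unit responds to at most $d$ groups, even when those groups differ between units and depend on $U$. Define
\[
\cN_d=\{\kappa\in\cA_d:\ E[\kappa(T,U)\mid T]=0\}.
\]

\begin{prop}\label{prop:null}
If two distributions with regressions $g,g'\in\cA_d$ give the same law of $(T,Y)$, then $g-g'\in\cN_d$. Every element of $\cN_d$ arises in this way.
\end{prop}
\begin{proof}
Both regressions average to $E[Y\mid T]$. Conversely, given $\kappa\in\cN_d$, draw $U^*$ from the law of $U$ given $T$, conditionally independently of $U$. The outcomes $\kappa(T,U)$ and $\kappa(T,U^*)$ have the same joint law with $T$. Their regressions are $\kappa$ and $0$.
\end{proof}

So $g$ is identified in the model if and only if $\cN_d=\{0\}$, and a linear estimand is identified if and only if it vanishes on $\cN_d$. Our task is to compute $\cN_d$.

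\subsection{Relation to Earlier Work}

The equation $E[g\mid T]=E[Y\mid T]$ is the mean version of the integral equation of Miao et al.\ (2023). Imai and Jiang (2019) observed that a finite-dimensional additive model is identified when its basis functions stay linearly independent after conditioning on $T$. Saha et al.\ (2026) give identification and tensor-based estimation for categorical confounders. These are sufficient conditions for a unique solution. To our knowledge, the full solution set has not been described in the literature for nonparametric interaction models.

Our tools have classical origins. The operator $\delta$ below is the Langevin--Stein operator (Gorham and Mackey, 2015). Removing unknown functions by differencing goes back to the Darmois--Skitovich theorem (Kagan et al., 1973). Lemma \ref{lem:diff} is a version of a theorem of Graver and Jurkat (1973) on designs. The space it concerns is the top homology of a chessboard complex (Friedman and Hanlon, 1998), and we give a short direct proof. The use of explained variance in Section \ref{sec:sens} follows Zheng et al.\ (2021) and Chernozhukov et al.\ (2021).

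\section{Confounding in the Linear Factor Model}\label{sec:linear}

The linear factor model $T=BU+\varepsilon$ already displays the three facts behind the general theory:
\begin{itemize}
\item Every vector field on a continuous latent space produces an unidentified direction.
\item With $2d+1$ groups, observable moments give equations that hold separately at each value of $U$.
\item With $2d$ groups, distant values of $U$ can compensate for one another.
\end{itemize}

\subsection{Unidentified Directions}

Suppose the posterior density $p(u\mid t)$ is smooth and positive. For a smooth vector field $h(t,u)\in\R^m$ of moderate growth, put
\begin{equation}\label{eq:stein}
\delta h=\operatorname{div}_u h+h^\top\nabla_u\log p(u\mid t)
=\operatorname{div}_u h+h^\top\nabla\log\pi(u)+\sum_j h^\top s_j(t_j,u).
\end{equation}
Since $p\,\delta h=\operatorname{div}_u(ph)$, we have $E[\delta h\mid T]=0$. Each score involves one group, so $\delta h\in\cN_d$ whenever $h$ has order at most $d-1$.

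In the Gaussian case, $U\mid T=t\sim N(\mu_{u|t},\Sigma_{u|t})$. The constant field $h=-\Sigma_{u|t}\gamma$ gives $\delta h=\gamma^\top(u-\mu_{u|t})$. This is the counterexample of D'Amour (2019), and $\gamma$ is the sensitivity vector of Zheng et al.\ (2021). The substance of this paper is the converse: there are no unidentified directions other than \eqref{eq:stein}.

\subsection{The Number of Groups}

Take $m=1$ and $T_j=U+\varepsilon_j$ with centered noise, and let $\kappa\in\cN_1$. If $\varphi(T_3)$ is unbiased for a polynomial $p(U)$, then
\[
0=E[\kappa\,(T_1-T_2)\varphi(T_3)]
=E\big[p(U)\{\operatorname{Cov}(\kappa,T_1\mid U)-\operatorname{Cov}(\kappa,T_2\mid U)\}\big].
\]
As $p$ is arbitrary, the two conditional covariances agree at almost every value of $U$. We spent two groups to cancel the lower-order term and one to localize. At order $d$ we will spend $d$ pairs and one more group. This count cannot be improved.

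\begin{prop}\label{prop:sharp}
Let $2\le L\le 2d$, let $U$ be uniform on $\{0,1\}$, and let the $\varepsilon_j$ be standard normal. Then $\cN_d$ contains a function with nonzero average treatment effects.
\end{prop}
\begin{proof}
Split the groups into nonempty sets $A,A'$ of size at most $d$, and put
\[
\kappa(t,0)=\prod_{j\in A}\frac{f_j(t_j\mid1)}{f_j(t_j\mid0)},\qquad
\kappa(t,1)=-\prod_{j\in A'}\frac{f_j(t_j\mid0)}{f_j(t_j\mid1)} .
\]
Then $\kappa\in\cA_d$ and $\kappa(t,0)f(t\mid0)+\kappa(t,1)f(t\mid1)=0$, but $\kappa(t,0)+\kappa(t,1)$ is not constant.
\end{proof}

\section{The General Characterization}\label{sec:general}

We assume no smoothness of $\pi$ or $g$, so we interpret \eqref{eq:stein} weakly. A \emph{test} is a finite sum of products $b(u)\varphi_1(t_1)\cdots\varphi_L(t_L)$ with $b\in\cS$ and $\varphi_j\in V_j$. Formally, the tests form the algebraic tensor product
\[
\cW=\cS\otimes V_1\otimes\cdots\otimes V_L .
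\]
Inside an expectation, a test is evaluated at $(T,U)$. The gradient $\nabla:\cW\to\cW^m$ differentiates the factor $b$. An \emph{observable} is a test whose factors $b$ are constant.

Let $E_j$ be the operator on tests that replaces $\varphi_j(t_j)$ by $K\varphi_j(u)$, and let
\[
\Pi_n=\sum_{|S|=n}\ \prod_{j\in S}(I-E_j)\prod_{j\notin S}E_j .
\]
The $\Pi_n$ are complementary projections. A test $w$ has \emph{pure order $n$} if $\Pi_nw=w$.

\begin{Def}\label{def:gen}
A \emph{generalized function} is a linear functional $\Lambda$ on $\cW$ with the following property. For each test $v$ there are finitely many functions $c_\gamma$, with $\int|c_\gamma|e^{\eta|u|}d\pi<\infty$ for some $\eta>0$, such that
\[
\Lambda(bv)=\sum_\gamma\int c_\gamma\,\partial^\gamma b\;d\pi\qquad\text{for all }b\in\cS .
\]
It has \emph{order at most $n$} if it vanishes on tests of pure order greater than $n$. A \emph{generalized vector field} is an $m$-tuple $H$ of generalized functions, acting on $\cW^m$ by $H(v)=\sum_aH_a(v_a)$.
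\end{Def}

An ordinary vector field $h$ defines $H(v)=E[h^\top v]$. In the smooth case, integration by parts gives $E[w\,\delta h]=-H(\nabla w)$.

\begin{thm}\label{thm:main}
Let $L\ge2d+1$. There is an explicit operator $\cR$ on tests, given in \eqref{eq:R}, which depends only on the treatment model, fixes every observable, and is a product of $d$ first-order differential operators in $u$. For $\kappa\in\cA_d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E[\kappa\mid T]=0$.
\item[(ii)] There is a generalized vector field $H$ of order at most $d-1$ such that $E[\kappa w]=-H(\nabla w)$ for every test $w$.
\item[(iii)] $E[\kappa\,\cR w]=0$ for every test $w$.
\end{enumerate}
For each $L$ with $2\le L\le2d$, there is a model in which (i) implies neither (ii) nor (iii).
\end{thm}
\noindent Proof: Appendix \ref{pf:main}.
\medskip

Statement (ii) lists all the unidentified directions. For instance, it shows that an estimand $E[gw]$ is identified whenever $\nabla w$ has no component of order less than $d$. Statement (iii) is the weak form of a differential equation $\cR^*\kappa=0$. Unlike (i), it can be checked in a neighborhood of each value of $u$.

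Under smoothness, $H$ is an ordinary vector field. Call a function of $(t,u)$ \emph{tame} if it is smooth in $u$ and if it and each of its $u$-derivatives are bounded by a polynomial in $(t,u)$.

\begin{cor}\label{cor:smooth}
Let $d\ge1$ and $L\ge2d+1$. Suppose that $\pi$ and the $f_j$ are positive densities whose logarithms have tame $u$-gradients. Suppose also that the probes are polynomially bounded and that all conditional moments of $T$ are polynomially bounded in $u$. Then a tame $\kappa$ lies in $\cN_d$ if and only if $\kappa=\delta h$ for a tame vector field $h$ of order at most $d-1$.
\end{cor}

Say that two groups \emph{interact} in $g$ if both lie in some $S$ with $g_S\ne0$. When interactions are sparse, confounding can affect only the additive part of $g$.

\begin{cor}\label{cor:sparse}
Suppose every group interacts with at most $q$ others, in a pattern that need not be known, and $L\ge2(2q+1)^2$. Then any two observationally equivalent regressions of this kind differ by an element of $\cN_1$. Every interaction $g_S$ with $|S|\ge2$ is therefore identified.
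\end{cor}
\noindent Proofs: Appendix \ref{pf:cors}.

\section{Point Identification}\label{sec:point}

\subsection{Identification without Auxiliary Variables}

A vector field needs room to flow, and its divergence contains the scores. Each fact gives a route to identification with no proxies, instruments or null treatments.

\begin{thm}\label{thm:point}
Let $d\ge1$ and $L\ge2d+1$.
\begin{enumerate}
\item[(a)] If the support of $\pi$ is totally disconnected, for example finite, then $g$ is identified.
\item[(b)] Suppose $m=1$ and the model has scores. Let $\pi_{ac}$ be the density of the absolutely continuous part of $\pi$. Then $g$ is identified if and only if $\int_J du/\pi_{ac}(u)=\infty$ for every nonempty open interval $J$.
\item[(c)] Suppose the model has scores. Suppose that for every $j$, almost every $u$ and every $c\in\R^m\setminus\{0\}$, the variable $c^\top s_j(T_j,u)$ is essentially unbounded given $U=u$. Then $g$ is identified among bounded regressions.
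\end{enumerate}
\end{thm}
\noindent Proof: Appendix \ref{pf:point}.
\medskip

By (a), the counterexample of D'Amour (2019) with a binary confounder and binary treatments disappears once every interaction involves fewer than half of the treatments. Part (b) settles the scalar case. The local integrability of $1/\pi_{ac}$ also appears in Hamza's closability criterion for Dirichlet forms (Fukushima et al., 1994). Part (c) covers binary outcomes in the linear factor model with Gaussian noise, even when $U$ is Gaussian too. Applied to the outcomes $1\{Y\le y\}$, it identifies the whole intervention distribution when each unit responds to at most $d$ groups. Part (c) relies on the tails of the treatments, so it should be used with care.

\subsection{Negative Controls with Finitely Many Levels}

A \emph{negative control} is an observed variable $W$ that is independent of $T$ given $U$ and satisfies $E[Y\mid T,U,W]=g(T,U)$. It could be a proxy, or an additional treatment known to have no effect. The nonparametric results of Miao et al.\ (2018, 2023) require a control that is complete for $U$. This is impossible if $W$ has finitely many levels and $U$ is continuous.

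Let $W\in\{1,\dots,\ell\}$ and $P(W=i\mid U)=\psi_i(U)$ with $\psi_i\in\cS$. The variables $\psi_i(U)$ are identified, because Assumption \ref{a3}(a) makes $E[\psi_i(U)p(U)]$ observable for every polynomial $p$. Form the $\binom{m+d}{d}\times\ell$ matrix
\[
\Psi_d(u)=\big(\partial^\gamma\psi_i(u)\big)_{|\gamma|\le d,\ i\le\ell}.
\]

\begin{thm}\label{thm:nc}
Let $d\ge1$ and $L\ge2d+1$.
\begin{enumerate}
\item[(a)] If $\Psi_d(u)$ has rank $\binom{m+d}{d}$ for $\pi$-almost every $u$, then $g$ is identified from the law of $(T,W,Y)$.
\item[(b)] Suppose the rank is smaller throughout a nonempty open set $O$ on which $\pi$ dominates a positive multiple of Lebesgue measure. Suppose that on $O$ the groups have positive densities $f_j$, smooth in $u$, that \eqref{eq:score} holds with $s_j=\nabla_u\log f_j$, and that $E[(\partial^\gamma f_j/f_j)^2\mid U=u]$ is locally bounded for $|\gamma|\le d$. Then the average treatment effects are not identified.
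\end{enumerate}
\end{thm}
\noindent Proof: Appendix \ref{pf:nc}.

\begin{cor}
Let $\psi_i(u)\propto\exp(c_i+b_i^\top u)$, and suppose that $\pi$ and the $f_j$ satisfy the conditions of part (b) on some nonempty open set. Then all effects are identified if and only if no nonzero polynomial of degree at most $d$ vanishes at all of $b_1,\dots,b_\ell$. Thus $\binom{m+d}{d}$ levels with generic slopes suffice. No negative control with fewer levels and $\psi_i\in\cS$ suffices.
\end{cor}
\begin{proof}
Multiplying all the $\psi_i$ by one nonvanishing smooth function does not change the rank of $\Psi_d$. So the rank is that of $(b_i^\gamma)$ at every $u$. For any control it is at most $\ell$.
\end{proof}

For a scalar confounder, $d+1$ levels with distinct slopes are enough, whatever the number of treatments. Several controls can be combined into one, so $\lceil\log_2(d+1)\rceil$ generic, conditionally independent, binary logistic controls are also enough. The case $\ell=1$ of part (b) extends the negative result of D'Amour (2019) to all the regular models covered here, even for additive outcomes and arbitrarily many treatments.

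\section{Sensitivity Bounds for Additive Outcomes}\label{sec:sens}

When effects are not identified, Theorem \ref{thm:main} gives the sensitivity parameter. We work this out for $d=1$. Put
\[
\sigma^2=E\operatorname{Var}(Y\mid T),\qquad R^2(g)=E\operatorname{Var}(g\mid T)/\sigma^2,
\]
so that $R^2(g)\le1$ is the share of residual variance explained by the confounder. Let $g_0$ be the solution of $E[g_0\mid T]=E[Y\mid T]$ in $\cA_1$ with the least $L^2$ norm. It is identified. Let $\cI(u)=E[ss^\top\mid U=u]$ be the Fisher information of the treatments.

\begin{thm}\label{thm:sens}
Let $L\ge3$ and suppose the model has scores. Then $\cN_1$ consists of the square integrable functions $c(U)+h(U)^\top s(T,U)$ such that
\begin{equation}\label{eq:div}
E[c(U)b(U)+h(U)^\top\nabla b(U)]=0\qquad\text{for all }b\in\cS .
\end{equation}
Put $\Delta(u)=s(t,u)-s(t',u)$ and suppose $E[\Delta^\top\cI^{-1}\Delta]<\infty$. Every $g\in\cA_1$ with $E[g\mid T]=E[Y\mid T]$ satisfies
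\begin{equation}\label{eq:bound}
\{\PATE_{t,t'}(g)-\PATE_{t,t'}(g_0)\}^2\le\sigma^2\{R^2(g)-R^2(g_0)\}\,C_{t,t'},
\end{equation}
where
\[
C_{t,t'}=\inf_{b\in\cS}E\big[b^2+(\Delta-\nabla b)^\top\cI^{-1}(\Delta-\nabla b)\big].
\]
No smaller constant is valid for all such $g$.
\end{thm}

\begin{cor}\label{cor:gauss}
In the linear Gaussian factor model with at least three groups of rank $m$,
\[
C_{t,t'}=\|\Sigma_{u|t}^{-1/2}(\mu_{u|t}-\mu_{u|t'})\|_2^2 .
\]
\end{cor}
\noindent Proofs: Appendix \ref{pf:sens}.
\medskip

If $E[Y\mid T]$ is itself additive, then $g_0=E[Y\mid T]$ and $R^2(g_0)=0$. In the Gaussian case, \eqref{eq:bound} is then the bound in Theorem 1 of Zheng et al.\ (2021), now valid with nonlinear effects and arbitrary effect modification. Otherwise $R^2(g_0)>0$ is an identified \emph{lower} bound on the strength of confounding. The interval is then centered at $g_0$ and not at the naive regression, so the latent variable model informs its location as well as its width. The bound uses only the observed regression and residual variance. Other features of the law of $Y$ may narrow it, as Theorem \ref{thm:point}(c) shows.

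\section{Discussion}

For outcomes with limited interactions, a latent variable model removes all ambiguity except a divergence on the latent space. Nothing remains for a categorical confounder. For a continuous confounder, what remains can be removed by finitely many suitable control levels. The restriction on interactions has testable implications. If $L\ge2d+2$ and $X_j(T_j)$ is unbiased for the first coordinate of $U$, then $E[Y\prod_{i=1}^{d+1}(X_{2i-1}-X_{2i})]=0$.

The results have several limits. We take the treatment model as identified and assume that it captures all confounders. The interaction restriction is on the scale of the mean, not of a link function. Assumption \ref{a3}(a) is stronger than completeness, and it excludes a continuous confounder when a group consists only of finitely many binary treatments. Finally, we have not studied estimation, which may be ill-posed for continuous confounders. An approximate form of Theorem \ref{thm:main} for large groups of binary treatments, and rates of estimation under Theorem \ref{thm:nc}, remain open.

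\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Adams, J. and Hansen, N. R. (2024). Substitute adjustment via recovery of latent variables. arXiv:2403.00202.

Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. \emph{Ann. Statist.} 37, 3099--3132.

Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. \emph{Proc. Third Berkeley Symposium}.

\'Cevid, D., B\"uhlmann, P. and Meinshausen, N. (2020). Spectral deconfounding via perturbed sparse linear models. \emph{J. Mach. Learn. Res.} 21.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2021). Long story short: omitted variable bias in causal machine learning. arXiv:2112.13398.

D'Amour, A. (2019). On multi-cause causal inference with unobserved confounding: counterexamples, impossibility, and alternatives. arXiv:1902.10286.

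Friedman, J. and Hanlon, P. (1998). On the Betti numbers of chessboard complexes. \emph{J. Algebraic Combin.} 8, 193--203.

Fukushima, M., Oshima, Y. and Takeda, M. (1994). \emph{Dirichlet Forms and Symmetric Markov Processes}. de Gruyter.

Gorham, J. and Mackey, L. (2015). Measuring sample quality with Stein's method. \emph{NeurIPS} 28.

Graver, J. E. and Jurkat, W. B. (1973). The module structure of integral designs. \emph{J. Combin. Theory A} 15, 75--90.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

Imai, K. and Jiang, Z. (2019). Comment: the challenges of multiple causes. \emph{J. Amer. Statist. Assoc.} 114, 1605--1610.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). \emph{Characterization Problems in Mathematical Statistics}. Wiley.

Kong, D., Yang, S. and Wang, L. (2022). Identifiability of causal effects with multiple causes and a binary outcome. \emph{Biometrika} 109, 265--272.

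Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.

Miao, W., Hu, W., Ogburn, E. L. and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 118. arXiv:2011.04504.

Ogburn, E. L., Shpitser, I. and Tchetgen Tchetgen, E. J. (2019). Comment on ``Blessings of multiple causes''. \emph{J. Amer. Statist. Assoc.} 114, 1611--1615.

Saha, A., Bates, S. and Shah, D. (2026). Causal inference with categorical unobserved confounder via mixture learning. arXiv:2605.19006.

Scheidegger, C., Guo, Z. and B\"uhlmann, P. (2023). Spectral deconfounding for high-dimensional sparse additive models. arXiv:2312.02860.

Tang, D., Kong, D. and Wang, L. (2023). The synthetic instrument: from sparse association to sparse causation. arXiv:2304.01098.

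Wang, Y. and Blei, D. M. (2019). The blessings of multiple causes. \emph{J. Amer. Statist. Assoc.} 114, 1574--1596.

Zheng, J., D'Amour, A. and Franks, A. (2021). Copula-based sensitivity analysis for multi-treatment causal inference with unobserved confounding. arXiv:2102.09412.

\endgroup

\appendix
\section{Theory}\label{app}

\subsection{A Calculus for Tests}

\begin{lem}\label{lem:basic}
(a) Let $c(T,U)$ be integrable. If $E[cw]=0$ for all bounded tests $w$, then $c=0$. If $E[c\alpha]=0$ for all bounded observables $\alpha$, then $E[c\mid T]=0$.

(b) For $\kappa\in\cA_d$, the map $w\mapsto E[\kappa w]$ is a generalized function of order at most $d$. Composing a generalized function with an $\cS$-linear map, or with $\partial/\partial u_a$, gives a generalized function.

(c) If $\Lambda$ is a generalized function and $\Lambda(pv)=0$ for all polynomials $p(u)$, then $\Lambda(bv)=0$ for all $b\in\cS$.
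\end{lem}
\begin{proof}
Part (a) follows from Assumption \ref{a3}(b) and the monotone class theorem.

For (b), take $c_0(U)=E[\kappa v\mid U]$ in Definition \ref{def:gen}. By conditional independence, $E[v^2\mid U]$ is polynomially bounded. So Cauchy--Schwarz gives the required integrability with $\eta=\epsilon/4$. Each term of a test of pure order greater than $d$ is centered in some group on which a given $\kappa_S$ does not depend, which gives the claim about order. The last claim follows from the product rule.

For (c), the distribution $b\mapsto\Lambda(bv)$ has a Fourier transform that is analytic in a complex strip around $\R^m$. All its derivatives vanish at the origin, so the distribution is zero. Smooth cutoffs and dominated convergence extend this from $C_c^\infty$ to $\cS$.
\end{proof}

For each $j$, fix a linear map $\beta_j$ from polynomials to $V_j$ with $K\beta_jp=p$ and $\beta_j1=1$. Put $Z_{j,a}=\beta_j(u_a)-u_a$. This test is the error of the estimate of $u_a$ from group $j$. Let $D_{j,a}$ be the $\cS$-linear operator that replaces $\varphi_j(t_j)$ by $\partial_aK\varphi_j(u)$. Then $E_jZ_{j,a}=0$, $D_{j,a}1=0$ and $D_{j,a}Z_{j,a'}=1\{a=a'\}$. Hence every probe has the expansion
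\begin{equation}\label{eq:taylor}
\varphi_j=K\varphi_j+(\nabla K\varphi_j)^\top Z_j+\varphi_j^\circ,\qquad
\varphi_j^\circ\in M_j:=\{v\in\cS\otimes V_j:E_jv=0,\ D_{j,a}v=0\text{ for all }a\},
\end{equation}
and $\cS\otimes V_j=\cS\oplus\bigoplus_a\cS Z_{j,a}\oplus M_j$. Multiplying these decompositions gives
\begin{equation}\label{eq:split}
\cW=\bigoplus_{P,\,r}M_P\otimes\cP_r(P^c).
\end{equation}
Here $P$ is a set of groups, and $M_P$ is the tensor product over $\cS$ of the $M_j$, $j\in P$, with $M_\emptyset=\cS$. The space $\cP_r(A)$ is the real span of the monomials $Z_{j_1,a_1}\cdots Z_{j_r,a_r}$ with distinct $j_1,\dots,j_r\in A$. The summand indexed by $(P,r)$ has pure order $|P|+r$.

Let $D=(\sum_jD_{j,a})_{a\le m}:\cW\to\cW^m$. In \eqref{eq:split} it acts only on the second factor, where it is the map $\cP_r\to\cP_{r-1}^m$ with components $\sum_j\partial/\partial Z_{j,a}$. Let $D^+:\cW^m\to\cW$ act on the second factor by the Moore--Penrose inverse of this finite matrix, with the monomials orthonormal. Then $D^+$ is $\cS$-linear and raises pure order by one. Also $DD^+D=D$ and $D^+DD^+=D^+$.

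If $v\in\cS\otimes V_j$ and $E_jv=0$, differentiating this equation gives $E_j\partial_av=-D_{j,a}v$. By the product rule, it follows that
\begin{equation}\label{eq:grad}
\nabla w=-Dw+(\text{terms of pure order }n)\qquad\text{whenever $w$ has pure order }n .
\end{equation}

\subsection{Products of Differences}

\begin{lem}\label{lem:diff}
Let $|A|=N\ge2r$. Every $q\in\cP_r(A)$ with $Dq=0$ is a linear combination of products $\prod_{i=1}^r(Z_{j_i,a_i}-Z_{j_i',a_i})$ in which the $2r$ groups are distinct elements of $A$.
\end{lem}
\begin{proof}
Write $q=\frac1{r!}\sum_{a}\sum_{j\in A^r}F_a(j)\prod_iZ_{j_i,a_i}$, where $F_a(j)$ is the corresponding $r$th partial derivative of $q$. Each $F_a$ vanishes on tuples with a repeated entry. Since $Dq=0$, its sum over any one coordinate is zero. Let $\mathcal F$ be the space of functions on $A^r$ with these two properties. It contains the tensors $\bigotimes_i(e_{j_i}-e_{j_i'})$ with $2r$ distinct indices, and it is enough to show that they span $\mathcal F$.

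Suppose $F\in\mathcal F$ is orthogonal to all of them, so that
\[
\sum_{B\subseteq\{1,\dots,r\}}(-1)^{|B|}F(j'_B,j_{B^c})=0 .
\]
Fix $j$ with distinct entries and sum over all admissible $j'$. Given $B$ and $j'_B$, the other entries of $j'$ can be chosen in $c_B=(N-r-|B|)!/(N-2r)!>0$ ways. Let $J=\{j_i:i\in B\}$. Because $F$ vanishes on repeated entries, we may let each $j_i'$, $i\in B$, range freely over $A\setminus J$. Because the coordinate sums vanish, we may replace each of these ranges by $J$ at the cost of a sign. Only permutations of $j_B$ then contribute. Hence
\[
\sum_Bc_B\sum_{\tau\in\mathrm{Sym}(B)}F(j\circ\tau)=0 .
\]
Each operator $F\mapsto\sum_{\tau\in\mathrm{Sym}(B)}F(\cdot\circ\tau)$ is a positive multiple of an orthogonal projection, and for $B=\emptyset$ it is the identity. Taking the inner product with $F$ gives $F=0$.
\end{proof}

\subsection{A Uniqueness Lemma}

\begin{lem}\label{lem:unique}
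Let $L\ge2d+1$. A generalized function $\Lambda$ of order at most $d$ that vanishes on the observables and on the range of $D^+$ is zero.
\end{lem}
\begin{proof}
\emph{Step 1: polynomial tests.} Call a test \emph{polynomial} if all its probes lie in the ranges of the $\beta_j$. We identify $b\prod_j\beta_jp_j$ with the expression $b(u)\prod_jp_j(x_j)$ in new variables $x_j\in\R^m$. Then $E_j$ is the substitution $x_j=u$, and $Z_j=x_j-u$. The monomial $(x_j-u)^\gamma$ lies in $M_j$ when $|\gamma|\ge2$. We show that $\Lambda$ vanishes on polynomial tests, using the hypotheses only for such tests.

We use downward induction on the pure order. Let $n\le d$, and suppose that $\Lambda$ vanishes on polynomial tests of pure order greater than $n$. Choose $2n+1$ distinct groups $j_0,j_1,j_1',\dots,j_n,j_n'$, coordinates $a_i$, multi-indices $\gamma_i$, a polynomial $p$, and a point $z\in\R^m$. Consider the observable
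\[
\alpha=p(x_{j_0})\prod_{i=1}^n(x_{j_i}-x_{j_i'})_{a_i}\,(x_{j_i}-z)^{\gamma_i}.
\]
The $i$th factor vanishes when $x_{j_i}=x_{j_i'}=u$, so it has no component of order zero. Its component of order one is
\[
G_i(z)=Z_{j_i,a_i}(x_{j_i}-z)^{\gamma_i}-Z_{j_i',a_i}(u-z)^{\gamma_i}.
\]
The factors involve disjoint groups. So $\alpha$ has no component of order less than $n$, and $\Pi_n\alpha=p(u)\prod_iG_i(z)$. Since $\Lambda$ kills $\alpha$ and its components of order greater than $n$, it kills $p\prod_iG_i(z)$.

Expand $\prod_iG_i(z)=\sum_\nu z^\nu v_\nu$. As $z$ is arbitrary, $\Lambda(pv_\nu)=0$ for every $\nu$ and $p$. By Lemma \ref{lem:basic}(c), $\Lambda(bu^\nu v_\nu)=0$ for every $b\in\cS$. Summing over $\nu$ gives
\begin{equation}\label{eq:kill}
\Lambda\Big(b\prod_{i=1}^nG_i(u)\Big)=0,\qquad
G_i(u)=\begin{cases}Z_{j_i,a_i}-Z_{j_i',a_i}&\text{if }\gamma_i=0,\\ Z_{j_i,a_i}(x_{j_i}-u)^{\gamma_i}&\text{if }\gamma_i\ne0.\end{cases}
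\end{equation}

The polynomial tests of pure order $n$ are spanned by the products $b\,q\prod_{j\in P}(x_j-u)^{\nu_j}$, where $|\nu_j|\ge2$, $q\in\cP_r(P^c)$ and $|P|+r=n$. Write $q=D^+Dq+q'$, so that $Dq'=0$. The first term contributes an element of the range of $D^+$. Since $|P^c|\ge2r$, Lemma \ref{lem:diff} writes $q'$ as a combination of products of $r$ disjoint differences. Each such product, together with $P$, uses $2r+|P|$ groups. Because $L\ge2n+1$, at least $|P|+1$ groups remain. They supply a partner $j'$ for each $j\in P$ and the group $j_0$. So \eqref{eq:kill} applies, and $\Lambda$ vanishes at pure order $n$.

\emph{Step 2: all tests.} We show by induction on $|Q|$ that $\Lambda$ vanishes on tests that are polynomial in the groups outside $Q$. Step 1 is the case $Q=\emptyset$. Fix probes $\varphi_j$, $j\in Q$. For a polynomial test $v$ in the groups outside $Q$, put
\[
\Lambda_Q(v)=\Lambda\Big(v\prod_{j\in Q}\varphi_j\Big)=\Lambda\Big(v\prod_{j\in Q}\varphi_j^\circ\Big).
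\]
The two expressions agree by the induction hypothesis, since each $\varphi_j-\varphi_j^\circ$ is polynomial by \eqref{eq:taylor}.

The functional $\Lambda_Q$ inherits the property in Definition \ref{def:gen}. The first expression shows that it vanishes on observables. The second shows that it is zero if $|Q|>d$, and has order at most $d-|Q|$ otherwise. The second also shows that it vanishes on the range of the operator $D^+$ for the groups outside $Q$. Indeed, multiplication by $\prod_{j\in Q}\varphi_j^\circ$ sends the summand $(P,r)$ for those groups into the summand $(P\cup Q,r)$ of \eqref{eq:split}, and leaves the second factor unchanged. Since $L-|Q|\ge2(d-|Q|)+1$, Step 1 gives $\Lambda_Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

Define
\begin{equation}\label{eq:R}
A_n=I+D^+\Pi_{n-1}\nabla,\qquad \cR=A_d\cdots A_2A_1,
\end{equation}
with $\cR=I$ if $d=0$. Telescoping gives $\cR=I+\mathcal M\nabla$, where $\mathcal M=\sum_{n=1}^dA_d\cdots A_{n+1}D^+\Pi_{n-1}$. In particular $\cR$ fixes the observables.

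\emph{(i) implies (iii).} Let $\Lambda(w)=E[\kappa\,\cR w]$. This is a generalized function by Lemma \ref{lem:basic}(b), and it vanishes on observables by (i). Let $w$ have pure order $n$. By \eqref{eq:grad}, $A_rw=w$ for $r<n$. If $n>d$, this gives $\cR w=w$ and hence $\Lambda(w)=0$. If $1\le n\le d$ and $w$ is in the range of $D^+$, then \eqref{eq:grad} gives $A_nw=w-D^+Dw=0$, so $\cR w=0$. The range of $D^+$ is spanned by its elements of pure order $n\ge1$. So Lemma \ref{lem:unique} applies, and $\Lambda=0$.

\emph{(iii) implies (ii).} Take $H(v)=E[\kappa\,\mathcal Mv]$. This is a generalized vector field by Lemma \ref{lem:basic}(b). Its order is at most $d-1$, because $\mathcal Mv$ depends only on $\Pi_0v,\dots,\Pi_{d-1}v$.

\emph{(ii) implies (i).} Observables have zero gradient, so Lemma \ref{lem:basic}(a) applies.

For the last claim, take the nonzero $\kappa$ of Proposition \ref{prop:sharp}. The implication from (iii) to (ii) holds for every $L$. If (ii) held, then $E[\kappa\chi(U)\alpha]=-H(\alpha\nabla\chi)=0$ for every observable $\alpha$ and every $\chi\in\cS$ that is locally constant near $\{0,1\}$. This would force $\kappa=0$. \qed

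\medskip
We record two consequences. First, $\cN_0=\{0\}$. Second, let $\kappa\in\cN_n$ with $L\ge2n+1$, and let $H$ be the field of order at most $n-1$ in (ii). Then \eqref{eq:grad} gives
\begin{equation}\label{eq:top}
E[\kappa\,bv]=H(b\,Dv)\qquad\text{for all $b\in\cS$ and all $v$ of pure order $n$.}
\end{equation}
The \emph{exact order} of a nonzero $\kappa$ is the largest $|S|$ with $\kappa_S\ne0$.

\subsection{Proofs of Corollaries \ref{cor:smooth} and \ref{cor:sparse}}\label{pf:cors}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Sufficiency is the integration by parts in Section \ref{sec:linear}. For necessity, the moment bounds justify differentiation under the integral: $\partial_aE_jc=E_j(\partial_ac+c\,s_{j,a})$ for tame $c$. So $E_j$ preserves tameness, and $D_{j,a}w=E_j(s_{j,a}w)$.

The operators $\Pi_n$ and $D^+$ are built from the $E_j$, the $D_{j,a}$ and multiplication by the $Z_{j,a}$. With respect to the law of $(T,U)$, $E_j$ and multiplication are self-adjoint. The adjoint of $D_{j,a}$ is $c\mapsto s_{j,a}E_jc$, and the adjoint of $\nabla$ is $-\delta$. All these adjoints preserve tameness. Hence $H(v)=E[h^\top v]$ with $h=\mathcal M^*\kappa$ tame. Each term of $h$ lies in the range of some $\Pi_{n-1}$ with $n\le d$, so $h$ has order at most $d-1$. Finally, (ii) gives $E[(\kappa-\delta h)w]=0$ for all tests.
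\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
In the difference $\kappa$ of the two regressions, each group interacts with at most $2q$ others. Suppose $\kappa$ has exact order $n\ge2$, and choose $S$ of size $n$ with $\kappa_S\ne0$. Then $n\le2q+1$, so $L>(2n-1)(2q+1)\ge2n+1$. We can therefore greedily choose distinct partners $j'\notin S$ for the $j\in S$ that interact neither with $S$ nor with each other. The test
\[
v=\prod_{j\in S}\big(\varphi_j-K\varphi_j-(\nabla K\varphi_j)^\top Z_{j'}\big)
\]
has pure order $n$ and satisfies $Dv=0$. By \eqref{eq:top}, $E[\kappa bv]=0$. When $v$ is expanded, each term containing a partner is centered in two groups that do not interact, so it contributes nothing. Thus $E[\kappa_S\,b\prod_{j\in S}\varphi_j]=0$ for all $b$ and $\varphi_j$. By Lemma \ref{lem:basic}(a), $\kappa_S=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}\label{pf:point}

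(a) Let $\kappa\in\cN_d$, and let $C$ be a compact, relatively open subset of the support of $\pi$. There is a $\chi\in C_c^\infty$ equal to $1$ near $C$ and to $0$ near the rest of the support. For an observable $\alpha$, statement (ii) and Definition \ref{def:gen} give
\[
E[\kappa\alpha1_C(U)]=-H(\alpha\nabla\chi)=0.
\]
The support is locally compact and totally disconnected, so such sets $C$ form a basis of its topology. They also form a ring. Hence $E[\kappa\alpha\mid U]=0$ for every $\alpha$, and $\kappa=0$ by Lemma \ref{lem:basic}(a).

\medskip
(b) Suppose $\kappa\in\cN_d$ is nonzero, of exact order $n\ge1$, and let $H$ be as in \eqref{eq:top}. For an observable $\alpha$ we have $-H(b'\alpha)=E[\kappa\alpha b]$. So the distribution $b\mapsto H(b\alpha)$ has a finite measure as its derivative, and is therefore a function of bounded variation. Every test $v$ is an $\cS$-linear combination of observables. So $b\mapsto H(bv)$ is a function of locally bounded variation.

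By Lemma \ref{lem:basic}(a), there is a test $v$ of pure order $n$ such that $c(U)=E[\kappa v\mid U]$ is not almost surely zero. By \eqref{eq:top}, $c(u)\pi(du)=F(u)\,du$, where $F$ has locally bounded variation and is not almost everywhere zero. Such a function is continuous off a countable set, so $|F|\ge\eta>0$ on some bounded open interval $J$. As $F=c\,\pi_{ac}$ almost everywhere,
\[
\eta^2\int_J\frac{du}{\pi_{ac}}\le\int_Jc^2\pi_{ac}\,du\le E[c(U)^21_J(U)]<\infty .
\]

Conversely, suppose $\int_Jdu/\pi_{ac}<\infty$, and take a nonzero $\omega\in C_c^\infty(J)$. Put $\kappa=(\omega'+\omega s)/\pi_{ac}$ on $J$. Set $\kappa=0$ outside $J$ and on a Lebesgue null set that carries the singular part of $\pi$. Then $\kappa\in\cA_1$ and $\kappa\ne0$. For $\alpha=\prod_j\varphi_j$ and $a=\prod_jK\varphi_j$, equation \eqref{eq:score} gives $E[\kappa\alpha]=\int(\omega a)'\,du=0$. So $\kappa\in\cN_1\subseteq\cN_d$.

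\medskip
(c) Suppose $\kappa\in\cN_d$ is bounded and nonzero, of exact order $n\ge1$. We may assume that $\kappa_S\ne0$ for $S=\{1,\dots,n\}$. The component $\kappa_S$ is bounded. Since $D\prod_{j\in S}\varphi_j^\circ=0$, equation \eqref{eq:top} gives $E[\kappa_S\,b\prod_{j\in S}\varphi_j^\circ]=0$.

Put $C_jc=c-s_j^\top E_j(Z_jc)$. If $E_jc=0$, then \eqref{eq:score} and \eqref{eq:taylor} give $E_j(c\varphi_j^\circ)=E_j(\varphi_jC_jc)$. At each $u$, $C_j$ is a bounded operator on the conditional $L^2$ space, with norm polynomially bounded in $u$. So Lemma \ref{lem:basic}(a) yields $C_1\cdots C_n\kappa_S=0$.

Fix a typical $u$ and put $c=C_2\cdots C_n\kappa_S$. This is a bounded function of $t_1$ with values in the $L^2$ space of $(t_2,\dots,t_n)$. The equation $C_1c=0$ says that $c=s_1^\top e$, where the vector $e$ does not depend on $t_1$. Pairing with any square integrable $\zeta(t_2,\dots,t_n)$ shows that $s_1^\top\langle e,\zeta\rangle$ is bounded. By hypothesis, $\langle e,\zeta\rangle=0$. Hence $c=0$. Now fix a typical $t_1$ and repeat the argument for groups $2,\dots,n$. We obtain $\kappa_S=0$, a contradiction. \qed

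\subsection{Proof of Theorem \ref{thm:nc}}\label{pf:nc}

Apply the proof of Proposition \ref{prop:null} with $(T,W)$ in place of $T$. The differences of equivalent regressions are exactly the $\kappa\in\cA_d$ with $E[\kappa\mid T,W]=0$. This condition says that $\psi_i\kappa\in\cN_d$ for all $i$.

\medskip
(a) For $\psi\in\cS$ we have $\psi A_nw=A_n(\psi w)-D^+\Pi_{n-1}(w\nabla\psi)$. Moving $\psi$ through the $d$ factors of $\cR$ gives
\begin{equation}\label{eq:comm}
\psi\,\cR w=\sum_{|\gamma|\le d}\cR_\gamma(w\,\partial^\gamma\psi),
\end{equation}
with linear operators $\cR_\gamma$ that do not depend on $\psi$.

The set $O$ on which $\Psi_d$ has full row rank is open, and $\pi(O)=1$. Let $\chi\in C_c^\infty(O)$. Using the smooth right inverse $\Psi_d^\top(\Psi_d\Psi_d^\top)^{-1}$, we find $c_i\in C_c^\infty(O)$ with
\[
\partial^\gamma\chi=\sum_ic_i\,\partial^\gamma\psi_i\qquad\text{for all }|\gamma|\le d.
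\]
For an observable $\alpha$, two applications of \eqref{eq:comm} give
\[
\chi\alpha=\chi\,\cR\alpha=\sum_i\sum_{|\gamma|\le d}\cR_\gamma(c_i\alpha\,\partial^\gamma\psi_i)=\sum_i\psi_i\,\cR(c_i\alpha).
\]
By Theorem \ref{thm:main}(iii) applied to each $\psi_i\kappa$, we get $E[\kappa\chi\alpha]=0$. So $E[\kappa\alpha\mid U]=0$ for every $\alpha$, and $\kappa=0$.

\medskip
(b) Choose a ball $O'\subset O$ on which $\Psi_d$ has constant rank. After shrinking it, there is a differential operator $\mathcal L=\sum_{|\gamma|\le r}p_\gamma(u)\partial^\gamma$ on $O'$, with smooth coefficients and exact order $r\le d$ at every point, such that $\mathcal L\psi_i=0$ for all $i$. Since $\sum_i\psi_i=1$ on $O$, we have $r\ge1$.

Let $f=\prod_jf_j$, and let $\varrho$ be the bounded density of Lebesgue measure with respect to $\pi$ on $O$. For $\omega\in C_c^\infty(O')$, put
\[
\kappa=\varrho\,\mathcal L^*(\omega f)/f,
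\]
where $\mathcal L^*$ is the formal adjoint. Each $\partial^\gamma f/f$ has interaction order at most $|\gamma|$, so $\kappa\in\cA_d$. For every $t$,
\[
\int\kappa\psi_if\,d\pi=\int\omega f\,\mathcal L\psi_i\,du=0,\qquad
\int\kappa\,d\pi=\int\omega\,G\,du,\quad\text{where }G=f\,\mathcal L(1/f).
\]
The first identity shows that $\kappa$ is a difference of equivalent regressions. The second gives the corresponding change in $E[Y\mid do(t)]$.

Suppose this change were almost surely constant in $t$ for every $\omega$. Using a countable dense set of $\omega$, we would get $G(t,\cdot)=G(t',\cdot)$ on $O'$ for almost all $t,t'$. Now
\[
G=(-1)^r\sum_{|\gamma|=r}p_\gamma s^\gamma+(\text{terms that each involve fewer than $r$ groups}).
\]
Fix a typical $u\in O'$, and draw $t,t'$ independently from $f(\cdot\mid u)$. Take the mixed difference of $G$ between $t$ and $t'$ in groups $1,\dots,r$. Multiply it by $\prod_{j\le r}Z_{j,a_j}(t_j,u)$ and average. By \eqref{eq:score}, $E[s_jZ_j^\top\mid U]$ is the identity matrix. So the result is $(-1)^r\gamma!\,p_\gamma(u)$, where $\gamma$ counts the coordinates $a_1,\dots,a_r$. All leading coefficients of $\mathcal L$ would then vanish at $u$, a contradiction. \qed

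\subsection{Proofs of Theorem \ref{thm:sens} and Corollary \ref{cor:gauss}}\label{pf:sens}

\begin{proof}[Proof of Theorem \ref{thm:sens}]
For $d=1$ we have $\mathcal Mv=\bar Z^\top\Pi_0v$, where $\bar Z=L^{-1}\sum_jZ_j$. Let $\kappa\in\cN_1$ and $h(U)=E[\kappa\bar Z\mid U]$. Statement (ii) reads $E[\kappa w]=-E[h^\top\Pi_0\nabla w]$. Taking $w=b$ gives \eqref{eq:div} with $c=\kappa_\emptyset$. Taking $w=b(\varphi_j-K\varphi_j)$ gives
\[
E[\kappa_{\{j\}}b\varphi_j]=E[b\,h^\top\nabla K\varphi_j]=E[(h^\top s_j)\,b\varphi_j],
\]
so $\kappa_{\{j\}}=h^\top s_j$. Conversely, if $\kappa=c+h^\top s$, then $E[\kappa\prod_j\varphi_j]$ is the left side of \eqref{eq:div} with $b=\prod_jK\varphi_j$. This proves the description of $\cN_1$.

Let $\mathcal H$ be the Hilbert space of pairs $(c,h)$ with squared norm $E[c^2+h^\top\cI h]=E[(c+h^\top s)^2]$. Since $E[sZ_1^\top\mid U]$ is the identity, $\cI$ is invertible and $\cI^{-1}\preceq E[Z_1Z_1^\top\mid U]$. So $(b,\cI^{-1}\nabla b)\in\mathcal H$ for $b\in\cS$. By \eqref{eq:div}, $\cN_1$ is the orthogonal complement of the space of these pairs.

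Adding $c+h^\top s$ to a regression changes $\PATE_{t,t'}$ by $E[h^\top\Delta]$. This is the inner product of $(c,h)$ with $(0,\cI^{-1}\Delta)$. Its squared norm as a functional on $\cN_1$ is the squared distance from $(0,\cI^{-1}\Delta)$ to the pairs $(b,\cI^{-1}\nabla b)$, which is $C_{t,t'}$.

Finally, the solutions in $\cA_1$ are the functions $g=g_0+\kappa$ with $\kappa\in\cN_1$. Such a $\kappa$ is orthogonal to both $g_0$ and $E[Y\mid T]$. So $E\kappa^2=\sigma^2\{R^2(g)-R^2(g_0)\}$, which gives \eqref{eq:bound} with the optimal constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $U\sim N(0,I_m)$ and $\varepsilon\sim N(0,\Omega)$. Then $\cI=B^\top\Omega^{-1}B$ and $\Delta=B^\top\Omega^{-1}(t-t')$ are constant. Also $\Sigma:=\Sigma_{u|t}=(I_m+\cI)^{-1}$ and $\mu_{u|t}-\mu_{u|t'}=\Sigma\Delta$. For $b(u)=u^\top\Sigma\Delta$,
\[
(0,\cI^{-1}\Delta)-(b,\cI^{-1}\nabla b)=(-u^\top\Sigma\Delta,\ \Sigma\Delta).
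\]
This pair satisfies \eqref{eq:div} by Gaussian integration by parts, so $b$ attains the infimum. Therefore $C_{t,t'}=\Delta^\top\Sigma(I_m+\cI)\Sigma\Delta=\Delta^\top\Sigma\Delta$, which is the stated value.
\end{proof}

\end{document}
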